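# A Direct Completeness Proof for Optimistic Lambda-Superposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimistic λ-superposition is a saturation calculus for higher-order logic that postpones unification and extensionality reasoning. Its completeness proof passes through six levels of logics and calculi. We give a proof with a single level. One recursion over ground terms defines the candidate model, one lemma reduces and lifts counterexamples, and a short induction on types yields a Henkin model. We also show that the theorem is false as originally stated, because the redundancy criterion can discard necessary argument congruence inferences. We correct this one point and prove the theorem for the unchanged calculus, with no other restriction.

## 1. Introduction

The optimistic λ-superposition calculus of Bentkamp, Blanchette, Hetzenberger, and Waldmann [6] descends from superposition [2] by way of λ-superposition [7, 8]. It keeps unsolved unification problems in constraints and handles extensionality by dedicated rules. The main theorem of [6] is refutational completeness for Henkin semantics: every fair derivation from an unsatisfiable set of clauses without constraints or parameters reaches an empty clause with satisfiable constraints.

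The proof in [6], the only one we know of, is long for three main reasons:

- it uses six levels, and orders, selection functions, redundancy, and saturation must be carried across the encodings between them;
- it lifts inferences rule by rule, with separate computations for the rules that act below applied variables; and
- it proves that its model respects application by adding a nondeterministic operator to the λ-calculus, invoking the computability path order, and using induction on a triple of measures.

In this article, we work directly with the clauses of the derivation:

- The rewrite system is defined by recursion on terms and always takes the least available right-hand side. A false literal that needs rewriting can then be rewritten by a rule smaller than itself. This single fact yields both the order conditions and the variable conditions of the calculus.
- The eight rules that replace a subterm are treated as one scheme and lifted together, using four properties of *blocked subterms*.
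- Compatibility with application follows by induction on a type and a normal term.

The statement in [6] needs one correction.

**Example 1.1.** Argument congruence turns the unsatisfiable clause $(\lambda v.\,v)\approx\mathsf{not}$ into $x\approx\mathsf{not}\,x$. To decide whether this inference is redundant, the criterion of [6] inspects only instances in which $x$ is a Skolem term $\mathsf{diff}(\ldots)$. Among those, it inspects only instances in which Boolean variables are mapped to $\top$ or $\bot$. There are none, so the inference counts as redundant with respect to every clause set.

Proposition 3.6 turns this into a counterexample to the theorem as printed. Our correction reads the Skolem term as part of the conclusion when redundancy is tested, as the intermediate levels of [6] already do. It makes no difference to a prover that performs its argument congruence inferences. We retain polymorphism, constraints, arbitrary admissible orders, selection functions and unification procedures, and the general redundancy criterion for all clauses and all other inferences.

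We recall the logic (Section 2) and the calculus (Section 3), and then prove completeness (Section 4). No lemma of [6] is assumed. We use only normalization of the simply typed λ-calculus and textbook facts on multiset orders and ground rewriting [1].

Many ingredients are inherited. Candidate models and the reduction of counterexamples are due to Bachmair and Ganzinger [2, 3]. Blocked subterms and variable-irreducibility come from basic superposition [4, 10, 11]. From [6], which builds on [7, 12], we take the splitting of substitutions, the four kinds of rewrite rules, the outline of the case distinction, and the use of the rule Diff to obtain argument congruence. The quotient model follows [7, 8], and the treatment of deleted clauses is the argument underlying the saturation framework of Waldmann et al. [13]. Lemma 4.7(c) is a relative of Milner's context lemma [9], and we prove it with the induction measure known from hereditary substitution [14].

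## 2. Logic

The logic is that of [6], written with named bound variables.

### 2.1. Syntax

Types are built from type variables and type constructors, which include $o$ and $\to$. Terms are βη-equivalence classes of well-typed λ-terms over variables and symbols $\mathsf f\langle\bar\tau\rangle(\bar u)$. Here $\bar\tau$ are type arguments, which we often omit, and $\bar u$ are *parameters*. A term is *functional* if its type has the form $\tau\to\upsilon$.

A parameter never contains a variable bound outside it. Hence β-reduction treats a symbol with its parameters as a constant, and cannot move a variable into or out of a parameter. A free variable is *visible* in a term if it occurs outside parameters in the β-normal form.

The signature contains $\top,\bot:o$, the connectives $\mathsf{not},\mathsf{and},\mathsf{or},\mathsf{imp},\mathsf{eq},\mathsf{neq}$, and a symbol $\mathsf{diff}\langle\alpha,\beta\rangle(y,z):\alpha$ with parameters $y,z:\alpha\to\beta$. A connective applied to all its arguments is a *logical term*. In an expression $u\,d$ with ground $u:\tau\to\upsilon$, the letter $d$ ranges over the ground terms $\mathsf{diff}\langle\tau,\upsilon\rangle(s,t)$, called *diff-terms*. Thanks to $\mathsf{diff}$, every ground type has a ground term.

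Literals are unordered pairs $s\approx t$ or $s\not\approx t$, and clauses are finite multisets of literals. A *constrained clause* $C[\![S]\!]$ carries a finite set $S$ of constraints $s\equiv t$. The set is *true* if the two sides of each constraint are the same term, and *satisfiable* if some instance is true.

A *closure* $C[\![S]\!]\cdot\theta$, or $C\cdot\theta$ for short, consists of a constrained clause and a grounding substitution such that $S\theta$ is true. Closures are compared and evaluated through the ground clause $C\theta$.

### 2.2. Semantics

An *interpretation* consists of:

- a collection of nonempty domains with an operation for each type constructor, where $o$ denotes $\{0,1\}$ and $\to$ yields a set of functions;
- a value for each symbol, depending on the domains of its type arguments and the values of its parameters, where $\top$, $\bot$, and the connectives have their usual meaning; and
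- a value for each λ-expression under each valuation $\xi$, depending only on the type and term variables that occur in the expression.

This determines denotations $\|t\|_\xi$. The interpretation is *proper* if always $\|\lambda x.\,t\|_\xi(e)=\|t\|_{\xi[x\mapsto e]}$. A *model* of a set of clauses is a proper interpretation that makes them true under all valuations. It is *term-generated* if all domains and their elements are denoted by ground types and ground terms. It is *diff-aware* if it satisfies
$$y\,\mathsf{diff}(y,z)\not\approx z\,\mathsf{diff}(y,z)\lor y\approx z .$$

## 3. Calculus

This section restates the calculus of [6] and marks where our definitions depart from it.

### 3.1. Yellow and Green Subterms

Consider a term in β-normal η-long form. A position is *yellow* if the subterm there has no loose bound variables, and the path to it enters only bodies of λ-expressions and arguments of symbols or bound variables. In particular, the path enters no parameter. The position is *green* if, moreover, all subterms strictly above it are nonfunctional. We write $t\langle u\rangle$ for a term with a green subterm $u$.

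Exchanging a yellow subterm of a ground term for another ground term creates no redex. It does not affect which positions above or beside it are yellow. Ground terms thus form a first-order term algebra whose subterms are the yellow subterms. This is the encoding $\mathcal F$ of [6], which we leave implicit.

### 3.2. Term Orders and Selection Functions

We fix a relation $\succ$ on constrained terms, literals, and clauses with the following properties:

- **(O1)** It is a well-founded total order on ground terms.
- **(O2)** Replacing a yellow subterm of a ground term by a smaller one makes the term smaller.
- **(O3)** A ground term is larger than its proper yellow subterms.
- **(O4)** $u\succ\bot\succ\top$ for all other ground terms $u$.
- **(O5)** $u\succ u\,d$ for all ground functional $u$ and all diff-terms $d$.
- **(O6)** Ground literals $s\approx t$ and $s\not\approx t$ are compared as the multisets $\{s,t\}$ and $\{s,s,t,t\}$, and ground clauses as multisets of literals.
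- **(O7)** A comparison by $\succ$ is preserved by every grounding substitution that makes the constraints true.

The admissible orders of [6], such as those of [5], have these properties. Of their two further properties, one is not needed here and the other is needed only in Section 4.6.

We also fix a *selection function*. It selects in each constrained clause some literals that are negative or of the form $t\approx\bot$.

A literal is *maximal* if every literal of the clause that is $\succeq$ it is also $\preceq$ it. It is *strictly maximal* if it also occurs only once. Given a substitution $\sigma$, a literal $L$ of $C[\![S]\!]$ is *(strictly) eligible* if it is selected, or if nothing is selected and $L\sigma$ is (strictly) maximal in $C\sigma$. A green position in the side $a$ of a literal with other side $b$ is *eligible* if $a\sigma\not\preceq b\sigma$ and the literal is eligible, strictly so if it is positive. All these comparisons are made under the constraints $S\sigma$.

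### 3.3. The Core Inference Rules

Premises are renamed apart, and the other variables named in a rule are fresh. For a set $S$ of constraints, $\mathrm{CSU}^{\mathrm{upto}}(S)$ is a set of pairs $(\sigma,U)$ with two properties:

- $\sigma$ unifies the types in $S$, and $\sigma\zeta$ unifies $S$ whenever $\zeta$ unifies $U$.
- Every unifier of $S$ agrees, on the variables of the premises and the fresh variables, with $\sigma\zeta$ for some pair $(\sigma,U)$ and some unifier $\zeta$ of $U$.

We write $\mathrm{CSU}(S)$ for such a set in which every $U$ is empty.

**Rules that act on a literal.** The premise is $(C'\lor L)[\![S]\!]$.

- **EqRes.** $L=a\not\approx b$ is eligible and $(\sigma,U)\in\mathrm{CSU}^{\mathrm{upto}}(S,a\equiv b)$. The conclusion is $C'\sigma[\![U]\!]$.
- **EqFact.** $L=a\approx b$ is eligible, nothing is selected, $C'=C''\lor a'\approx b'$, $(\sigma,U)\in\mathrm{CSU}^{\mathrm{upto}}(S,a\equiv a')$, and $a\sigma\not\preceq b\sigma$. The conclusion is $(C''\lor b\not\approx b'\lor a\approx b')\sigma[\![U]\!]$.
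- **FalseElim.** $L=a\approx b$ is strictly eligible and $(\sigma,U)\in\mathrm{CSU}^{\mathrm{upto}}(S,a\equiv\bot,b\equiv\top)$. The conclusion is $C'\sigma[\![U]\!]$.
- **ArgCong.** $L=a\approx b$ is strictly eligible and $\sigma$ is the most general type substitution that makes $a$ functional. The conclusion is $(C'\sigma\lor a\sigma\,x\approx b\sigma\,x)[\![S\sigma]\!]$.
- **Clausify.** $L=a\approx b$ is strictly eligible, $a$ is not a variable, and $\sigma\in\mathrm{CSU}(a\equiv a_0,b\equiv b_0)$. The conclusion is $(C'\lor D)\sigma[\![S\sigma]\!]$, where $D$ is a clause listed for $a_0$ and $b_0$ below.

| $a_0$ | $b_0=\top$ | $b_0=\bot$ |
|---|---|---|
| $\mathsf{not}\,x$ | $x\approx\bot$ | $x\approx\top$ |
| $\mathsf{and}\,x\,y$ | $x\approx\top$; $y\approx\top$ | $x\approx\bot\lor y\approx\bot$ |
| $\mathsf{or}\,x\,y$ | $x\approx\top\lor y\approx\top$ | $x\approx\bot$; $y\approx\bot$ |
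| $\mathsf{imp}\,x\,y$ | $x\approx\bot\lor y\approx\top$ | $x\approx\top$; $y\approx\bot$ |
| $\mathsf{eq}\,x\,y$ | $x\approx y$ | $x\not\approx y$ |
| $\mathsf{neq}\,x\,y$ | $x\not\approx y$ | $x\approx y$ |

**Rules that replace a subterm.** The main premise is $C\langle u\rangle[\![S]\!]$, with $u$ at an eligible position. Each rule uses a clause $D'\lor t\approx t'$.

For **Sup**, this clause is a side premise with constraints $T$. It has no selected literals, $t\approx t'$ is strictly maximal in it under $\sigma$, and $t\sigma\not\preceq t'\sigma$. For the other rules, the clause is built in:

| Rule | $t$ | $t'$ | $D'$ |
|---|---|---|---|
| **BoolHoist** | $x:o$ | $\bot$ | $x\approx\top$ |
| **LoobHoist** | $x:o$ | $\top$ | $x\approx\bot$ |
| **Ext** | $x:\alpha\to\beta$ | $y$ | $x\,\mathsf{diff}(x,y)\not\approx y\,\mathsf{diff}(x,y)$ |

The *plain* version of each rule concludes $(D'\lor C\langle t'\rangle)\sigma$, under these conditions:

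- For Sup, $(\sigma,U)\in\mathrm{CSU}^{\mathrm{upto}}(T,S,t\equiv u)$, and the conclusion has constraints $U$.
- For the others, $\sigma$ is the most general unifier of the types of $x$ and $u$, extended by $x\mapsto u\sigma$. The conclusion has constraints $S\sigma$.
- Except in Ext, $u$ is not a variable and $u\sigma$ is nonfunctional.
- In the hoisting rules, $u\notin\{\top,\bot\}$, and its literal is neither $u\approx\top$ nor $u\approx\bot$.

The *fluid* version of each rule concludes $(D'\lor C\langle z\,t'\rangle)\sigma$, with the $\sigma$-instances of the premises' constraints, under these conditions:

- $\sigma\in\mathrm{CSU}(z\,t\equiv u)$. FluidExt adds $S$ to this unification problem.
- $u$ is variable-headed but not a variable, and $u\sigma$ is nonfunctional.
- $(z\,t)\sigma\ne(z\,t')\sigma$ and $z\sigma\ne\lambda v.\,v$.
- In the hoisting rules, $x\sigma\notin\{\top,\bot\}$.

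Finally, the rule **Diff** has no premises and concludes
$$y\,\mathsf{diff}(y,z)\not\approx z\,\mathsf{diff}(y,z)\lor y\,x\approx z\,x .$$

### 3.4. Redundancy

Redundancy refers to a *ground calculus*. It consists of the nonfluid rules on ground clauses, with equality in place of unification and with the following changes:

- There is no selection. Instead, all negative literals and all literals $t\approx\bot$ count as strictly eligible, in addition to the (strictly) maximal literals being (strictly) eligible.
- EqFact requires $L$ to be maximal. ArgCong requires $L$ to be eligible and uses a diff-term for $x$.
- Sup requires that $t\approx t'$ be strictly eligible, that the side premise be smaller than the main premise, and that $t'=\top$ if $t'$ is Boolean.
- Ext uses a ground term smaller than $u$ for $y$. Diff yields all ground instances of its conclusion.

**Definition 3.1 (Ground Model).** A *ground model* is a congruence $\sim$ on the term algebra of Section 3.1 such that:

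- **(G1)** The Boolean terms form exactly two classes, those of $\top$ and $\bot$. The connectives have their usual meaning on classes.
- **(G2)** For functional $u$ and $w$, we have $u\sim w$ if and only if $u\,d\sim w\,d$ for all $d$.

Reading $\approx$ as $\sim$ gives truth values to ground clauses. Entailment with respect to ground models is written $\models_{o\lambda}$.

**Definition 3.2 (Blocked Subterms).** Let $\theta$ be grounding. The substitution $\hat\theta$ agrees with $\theta$ on types. It maps each variable $y$ to the term obtained from $y\theta$ by replacing the subterm at each outermost nonfunctional yellow position $p$ with a new variable $y_p$. Let $y_p\check\theta=y\theta|_p$, so that $t\hat\theta\check\theta=t\theta$.

The set $B(t,\theta)$ of *blocked subterms* consists of all yellow subterms of the terms $y_p\check\theta$ such that $y_p$ is visible in $t\hat\theta$. For a literal, we take the union over both sides.

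**Definition 3.3 (Variable-Irreducibility).** Let $R$ be a set of ground rewrite rules. A ground term $g$ is *harmless* for a ground literal $K$ if

- $R$ has no rule $g\to r$ with $(g\approx r)\prec K$; and
- $g\in\{\top,\bot\}$ in case $g$ is Boolean.

A closure $C\cdot\theta$ is *variable-irreducible* if, for every literal $L$ of $C$, all terms in $B(L,\theta)$ are harmless for $L\theta$. We write $\mathrm{irred}_R(N)$ for the set of variable-irreducible closures of clauses in $N$.

This is the notion of [6] with the encodings unfolded. There, $\hat\theta$ and $\check\theta$ are called $\mathfrak p(\theta)$ and $\mathfrak q(\theta)$, and the variables that survive the encodings are the visible ones.

Rewriting takes place at yellow positions. We call $R$ *admissible* if it is confluent, oriented by $\succ$, and has $\top$ and $\bot$ as its only Boolean normal forms. In that case, irreducible terms are harmless for every literal.

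For an ArgCong inference $\iota$, let $\mathit{concl}^\circ(\iota)$ be its conclusion with $x$ replaced by $\mathsf{diff}(y,z)$, where $y$ and $z$ are fresh. For all other inferences, $\mathit{concl}^\circ(\iota)$ is the conclusion $\mathit{concl}(\iota)$. **Using $\mathit{concl}^\circ$ where [6] uses $\mathit{concl}$ is our correction.**

An inference is *rooted* for a tuple of grounding substitutions, one for each premise and one for $\mathit{concl}^\circ$, if they make all constraints true and the instances form a ground inference by the same rule. The prefix "Fluid" is ignored in this comparison.

**Definition 3.4 (Redundancy).** Fix a well-founded partial order $\sqsupset$ on constrained clauses. A clause $C[\![S]\!]$ is *redundant* with respect to $N$ if, for every admissible $R$ and every variable-irreducible closure $C[\![S]\!]\cdot\theta$,

1. $R\cup\{E\in\mathrm{irred}_R(N)\mid E\prec C\theta\}\models_{o\lambda}C\theta$; or
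2. some $D[\![T]\!]\cdot\rho\in\mathrm{irred}_R(N)$ satisfies $D\rho=C\theta$ and $C[\![S]\!]\sqsupset D[\![T]\!]$.

An inference $\iota$ is *redundant* with respect to $N$ if the following holds for every admissible $R$ and every tuple $(\ldots,\zeta)$ for which $\iota$ is rooted. If $\mathit{concl}^\circ(\iota)\cdot\zeta$ is variable-irreducible, then it is entailed by $R$ and the closures in $\mathrm{irred}_R(N)$ that are smaller than the instance of the main premise. For Diff, all of $\mathrm{irred}_R(N)$ may be used.

**Definition 3.5 (Derivation).** A *derivation* is a sequence $(N_i)_i$ of sets of constrained clauses such that every clause in $N_i\setminus N_{i+1}$ is redundant with respect to $N_{i+1}$. Let $N_\infty=\bigcup_i\bigcap_{j\ge i}N_j$. The derivation is *fair* if every inference from $N_\infty$ is redundant with respect to some $N_i$ or has its conclusion in some $N_i$.

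The last alternative is not in [6]. It can only enlarge the class of fair derivations, and it makes explicit that performing an inference always suffices.

### 3.5. A Counterexample to the Uncorrected Statement

**Proposition 3.6.** Suppose that redundancy of inferences is defined with $\mathit{concl}$, as in [6]. Then, for every term order and selection function, there is a derivation from the unsatisfiable set $N_0=\{(\lambda v.\,v)\approx\mathsf{not}\}$ that contains no empty clause, although every inference from $N_\infty$ is redundant with respect to $N_1$.

*Proof.* Fix a diff-aware interpretation $M$ with full function spaces. Let $A$ be the set of ground unit clauses true in $M$. Let $E$ be the set of ground unit clauses $u\approx w$ in which one side denotes the Boolean identity and the other denotes negation. Put $N_i=A\cup E\supseteq N_0$ for $i\ge1$. These clauses have no variables, so their closures are variable-irreducible.

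If all premises of a ground inference are in $A$, its conclusion is true in $M$ and hence has a literal in $A$. Since the premises are unit clauses, (O2)–(O6) show that this literal is smaller than the main premise, unless the rule is Diff. So inferences from $A$ are redundant.

A clause $u\approx w$ in $E$ has functional sides, so the only ground rules that can use it are Ext and ArgCong. Ground Ext yields
$$u'\approx w\lor u\,\mathsf{diff}(u,u')\not\approx u'\,\mathsf{diff}(u,u')\qquad\text{with }u'\prec u.$$
Both literals are smaller than the premise. If $u$ and $u'$ denote the same function, the first is in $E$. Otherwise, the second is in $A$.

ArgCong yields $u\,x\approx w\,x$. Since $u$ and $w$ denote nonconstant functions, $x$ is visible on both sides. A variable-irreducible closure must therefore map $x$ to $\top$ or $\bot$. By (O2) and (O4), it is then smaller than $u\,d\approx w\,d$ for every $d$, so it is not the conclusion of a ground ArgCong inference from $u\approx w$. The inference is thus vacuously redundant. ∎

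In [6], the gap lies in the ArgCong case of the lifting lemma. The diff-term is part of the clause before lifting, but it is the value of a variable afterward.

## 4. Refutational Completeness

### 4.1. Proof Outline

Fix a fair derivation $(N_i)_i$ in which no empty clause with satisfiable constraints occurs. After two lemmas on substitutions, we construct a rewrite system $R$ from $N_\infty$. We show that all variable-irreducible closures of the derivation are true in $R$, since a least false one would give rise to a nonredundant inference. We then turn $R$ into a higher-order model of $N_0$.

### 4.2. Blocked Subterms

Call a term *flat* if it has neither type variables nor functional variables. Every term $t\hat\theta$ is flat. Instantiating a flat term creates no redex. Its visible variables therefore stand at nonfunctional yellow positions of each of its ground instances.

**Lemma 4.1.** Let $\theta$ and $\zeta$ be grounding.

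- **(B1)** All terms in $B(t,\theta)$ are yellow subterms of $t\theta$. The converse holds if $t$ is a variable and $t\theta$ is nonfunctional.
- **(B2)** $B(s\,t,\theta)\subseteq B(s,\theta)\cup B(t,\theta)$. For a symbol $\mathsf f$ with any parameters, $B(\mathsf f\,t_1\cdots t_n,\theta)=\bigcup_iB(t_i,\theta)$.
- **(B3)** $B(t\sigma,\zeta)\subseteq B(t,\sigma\zeta)$ for every substitution $\sigma$.
- **(B4)** If $s\theta=\lambda v.\,h\langle v\rangle$ for a ground green context $h$, then $B(s\,t,\theta)=B(s,\theta)\cup B(t,\theta)$.

*Proof.* (B1) follows from the remark on flat terms. (B2) holds because β-reduction makes no new variable visible and does not erase the arguments of a symbol.

For (B3), let $\theta=\sigma\zeta$ and let $y$ be a variable. The flat term $c=y\sigma\hat\zeta$ has the instance $c\check\zeta=y\theta$. Each visible variable of $c$ therefore stands at or below an outermost nonfunctional yellow position $p$ of $y\theta$. So $c$ has a subterm without loose bound variables at each such $p$. Outside these subterms, $c$ differs from $y\theta$ only inside parameters. Put $y_p\pi=c|_p$.

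Doing this for all $y$ defines a substitution $\pi$ such that $y\sigma\hat\zeta$ and $y\hat\theta\pi$ differ only inside parameters. The same then holds for $t\sigma\hat\zeta$ and $t\hat\theta\pi$. Hence any visible variable $x$ of $t\sigma\hat\zeta$ is visible in $y_p\pi$ for some $y_p$ visible in $t\hat\theta$. It follows that $x\check\zeta$ is a yellow subterm of $y_p\pi\check\zeta=y_p\check\theta$.

For (B4), the term $s\theta$ arises from the flat term $s\hat\theta$ by inserting ground terms, which do not contain $v$. So $s\hat\theta=\lambda v.\,h'\langle v\rangle$ for a green context $h'$ without $v$. Then $(s\,t)\hat\theta=h'\langle t\hat\theta\rangle$, and nothing is erased. ∎

Given an admissible $R$ and a set $Y$ of variables, let $\theta^Y$ arise from $\theta$ by normalizing the outermost nonfunctional yellow subterms of $y\theta$ for each $y\in Y$. We write $\theta^\downarrow$ if $Y$ contains all variables.

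**Lemma 4.2.** The substitutions $\theta^Y$ and $\theta$ have the same $\hat\theta$, and under $\theta^Y$ the variables $y_p$ with $y\in Y$ have irreducible values. In particular, every closure $C\cdot\theta^\downarrow$ is variable-irreducible. If no variable of $Y$ occurs in a parameter of $t$, then $t\theta\to_R^*t\theta^Y$.

*Proof.* The normalization does not change the outermost nonfunctional yellow positions, which gives the first two statements. The terms $t\theta$ and $t\theta^Y$ are thus instances of the flat term $t\hat\theta$ that differ only in the values of the $y_p$ with $y\in Y$. Under the last hypothesis, these variables occur only outside parameters, hence at yellow positions. ∎

### 4.3. Model Construction

A ground clause is true in a rewrite system if it is true when $\approx$ is read as $\leftrightarrow^*$.

**Definition 4.3.** By recursion on ground terms $s$, we define a set $\Delta_s$ containing at most one rule, with left-hand side $s$. Let $R_s=\bigcup_{l\prec s}\Delta_l$.

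A term $r\prec s$ is a *candidate* for $s$ if $r=\top$ in case $s$ is Boolean, and some clause $(D'\lor t\approx t')[\![T]\!]\in N_\infty$ without selected literals has a closure with substitution $\rho$ such that:

- $t\rho=s$ and $t'\rho=r$;
- the closure is variable-irreducible with respect to $R_s$; and
- all literals of $D'\rho$ are smaller than $s\approx r$ and false in $R_s\cup\{s\to r\}$.

If $s\in\{\top,\bot\}$ or $s$ is reducible by $R_s$, let $\Delta_s=\emptyset$. Otherwise:

- **(Δ1)** If $s$ is functional, take $s\to w$ for the least $w\prec s$ such that $s\,d\leftrightarrow^*_{R_s}w\,d$ for all $d$, if there is one.
- **(Δ2)** If $s$ is logical, take $s\to\top$ or $s\to\bot$ according to its truth value, where $\mathsf{eq}$ and $\mathsf{neq}$ compare their arguments syntactically.
- **(Δ3)** If $s$ is neither functional nor logical and has a candidate, take $s\to r$ for the least candidate $r$. A closure witnessing this is a *producer* of the rule.
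- **(Δ4)** If $s$ is Boolean and neither (Δ2) nor (Δ3) applies, take $s\to\bot$.

In the remaining cases, $\Delta_s=\emptyset$. Let $R=\bigcup_s\Delta_s$. We write $\sim$ for $\leftrightarrow_R^*$ and $s{\downarrow}$ for the normal form of $s$.

Rule (Δ2) is well defined. By (Δ2)–(Δ4), every smaller Boolean term other than $\top$ and $\bot$ is reducible by $R_s$, so the Boolean arguments of $s$ are $\top$ or $\bot$.

**Lemma 4.4.** The system $R$ is admissible and $\sim$ is a ground model. Every producer is variable-irreducible with respect to $R$, and its part $D'\rho$ is false in $R$.

*Proof.* All rules are oriented, so $R$ terminates. By (O3) and the irreducibility test, no left-hand side is a yellow subterm of another, so $R$ is confluent. The same reasoning applies to $R_s\cup\{s\to r\}$ whenever $s$ is $R_s$-irreducible and $r\prec s$. Normalizing a term uses only rules whose left-hand sides are at most that term.

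The Boolean normal forms are exactly $\top$ and $\bot$. A logical term can be evaluated by normalizing its arguments and applying (Δ2). This gives admissibility and (G1).

For the forward direction of (G2), consider a step $u\to_Rw$ between functional terms. A step at the root uses (Δ1), so $u\,d\sim w\,d$. A step at a proper yellow position is also a step $u\,d\to_Rw\,d$, because substituting the symbol $d$ for a bound variable keeps that position yellow.

Conversely, suppose that $u\,d\sim w\,d$ for all $d$ but $u\not\sim w$. By the forward direction, we may assume that $u$ and $w$ are irreducible, and by symmetry that $u\succ w$. By (O5), $u\,d$ and $w\,d$ are smaller than $u$, so they are joinable in $R_u$. Then (Δ1) supplies a rule for $u$, a contradiction.

Finally, consider a producer of $s\to r$. Its literals are at most $s\approx r$, and all rules of $R$ smaller than $s\approx r$ belong to $R_s$. So it remains variable-irreducible. Its terms are at most $s$, so they have the same normal forms in $R$ as in $R_s\cup\{s\to r\}$. ∎

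### 4.4. Reducing Counterexamples

From now on, truth and irreducibility refer to $R$. A *counterexample* is a false variable-irreducible closure.

**Lemma 4.5.** Let $C[\![S]\!]\cdot\theta$ be a counterexample with $C[\![S]\!]\in N_\infty$. Then there is an inference $\iota$ from $N_\infty$ with main premise $C[\![S]\!]$ such that:

- (a) $\iota$ is rooted for a tuple ending in $\theta,\zeta$, and $\mathit{concl}^\circ(\iota)\cdot\zeta$ is a counterexample;
- (b) some closure of $\mathit{concl}(\iota)$ is a counterexample smaller than $C\theta$.

*Proof.* By our assumption on the derivation, $C$ is nonempty. Write $C=C'\lor L$, where $L$ is selected if any literal is, and otherwise $L\theta$ is maximal in $C\theta$. Let $a$ and $b$ be the sides of $L$, with $s=a\theta\succeq b\theta=s'$.

*Lifting.* In each case below, we name a rule and define $\theta$ on the variables of the side premise and on the fresh variables, so that $\theta$ solves the rule's unification problem. This provides the rule's $\sigma$ and a grounding $\zeta$ such that $\sigma\zeta=\theta$ on all these variables and $\zeta$ makes the conclusion's constraints true.

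Side conditions of the form "nonfunctional," "$\ne$," "$\not\preceq$," and "(strictly) maximal" hold for $\sigma$ once they hold for $\theta$. For the last two, this follows from (O7). In particular, $L$ is eligible, and $L\theta$ is eligible in the ground calculus.

In each case, the $\zeta$-instance of $\mathit{concl}^\circ(\iota)$ will arise from $C\theta$ by replacing $L\theta$ with smaller false literals. Except for ArgCong, (a) and (b) then follow once this closure is shown to be variable-irreducible.

*Variable-irreducibility.* Literals $K\sigma$ inherited from a premise satisfy the required condition by (B3). The *new* literals will have instances $\preceq L\theta$. It therefore suffices that their sides be *safe*, where $c$ is safe if all terms in $B(c,\zeta)$ are harmless for $L\theta$. We use four facts:

- **(S1)** The terms $a\sigma$ and $b\sigma$ are safe, by (B3).
- **(S2)** By (B2), applications of safe terms are safe, and a symbol-headed term is safe if and only if its arguments are. So the green subterms of a safe term are safe and may be exchanged for other safe terms.
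- **(S3)** If $c$ is a side of a literal $K$ of a premise and $c\theta$ is smaller than the other side of $K\theta$, then $c\sigma$ is safe. Indeed, by (B1), a rule for a term in $B(c,\theta)$ would be smaller than $K\theta$. So there is no such rule, and (B3) applies.
- **(S4)** If $c\zeta$ is irreducible, then $c$ is safe, by (B1).

We take the first case that applies.

**Case 1: $s=s'$.** Since $L\theta$ is false, it is negative. We apply EqRes, which creates no new literals. From now on, $s\succ s'$.

**Case 2: $L$ is positive and not selected, and $C'$ contains a literal $a'\approx b'$ with $a'\theta=s$ and $b'\theta\sim s'$.** We apply EqFact. By maximality, $b'\theta\preceq s'\prec s$. So $(b\not\approx b')\theta$ is false and smaller than $L\theta$. The other new literal has the same instance as $a'\approx b'$. All sides are safe by (S1) and (S3).

A second copy of a positive unselected $L\theta$ would fall under this case. From now on, $L$ is therefore strictly eligible if it is positive, and all green positions of $a$ are eligible.

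**Case 3: $L\theta$ is $\bot\approx\top$.** We apply FalseElim, which creates no new literals.

**Case 4: $L$ is positive and $s$ is functional.** By (G2), there is a $d$ with $s\,d\not\sim s'\,d$. We apply ArgCong and choose $\zeta$ so that $\mathsf{diff}(y,z)\zeta=d$. The new literal of $\mathit{concl}^\circ(\iota)$ is false, is smaller than $L\theta$ by (O5), and has safe sides by (S1) and (S2). This proves (a).

For (b), set $x\zeta=d$ and use $\zeta^{\{x\}}$. The variable $x$ occurs in no parameter or constraint. By Lemma 4.2, the instance stays false and does not grow, and $x$ becomes safe.

**Case 5: $L$ is positive, $s$ is logical, and $s'\in\{\top,\bot\}$.** The term $a$ is not a variable, since otherwise the Boolean term $s$ would be blocked. Let $\theta$ map the variables of the matching $a_0$ to the arguments of $s$. By (G1), one of the listed clauses $D$ is false under $\theta$, and we apply Clausify with it.

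The new literals are smaller than $L\theta$ by (O3) and (O4). Their sides are $\top$, $\bot$, or arguments of $a_0\sigma=a\sigma$, so they are safe.

**Case 6: none of the above.** We proceed in three steps.

*Step 1: Some rule $l\to r\in R$ with $(l\approx r)\prec L\theta$ rewrites a yellow subterm of $s$.*

If $L$ is negative, then $s\sim s'\prec s$. So $s$ is reducible, and any applicable rule will do. If $s$ is reducible by $R_s$, any applicable rule of $R_s$ will do.

So let $L$ be positive and $s$ irreducible by $R_s$. By Cases 3 and 4, $s$ is nonfunctional and different from $\top$ and $\bot$. It suffices to find a rule $s\to r$ with $r\preceq s'$, because $r=s'$ would make $L\theta$ true. If $s$ is Boolean and $s'\ne\top$, the rule in $\Delta_s$ satisfies $r\preceq\bot\preceq s'$.

Otherwise, $s$ is not logical by Case 5, and $L$ is not selected because neither $s$ nor $s'$ is $\bot$. All literals of $C'\theta$ are then smaller than $L\theta$. Each of them either has both sides smaller than $s$, or has the form $s\approx s''$ with $s''\prec s'$ and, by Case 2, $s''\not\sim s'$. Either way, it is false in $R_s\cup\{s\to s'\}$. Thus $C\cdot\theta$ witnesses that $s'$ is a candidate for $s$, and (Δ3) supplies the desired rule.

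*Step 2: The ground inference.*

Follow the path from the root of $s$ to the occurrence of $l$. Let $g$ be the first functional subterm on this path, or $l$ itself if there is none. Then $g$ is a green subterm of $s$. We choose a rule, with its clause $D'\lor t\approx t'$, and a term $g'$:

- If $g$ is functional, we take Ext and $g'=g{\downarrow}$. The literal $g\,\mathsf{diff}(g,g')\not\approx g'\,\mathsf{diff}(g,g')$ is false by (G2) and smaller than $L\theta$ by (O5).
- If $g=l$ and the rule comes from (Δ3), we take Sup with a producer as side premise, and $g'=r$. Here $\theta$ acts as $\rho$ on the side premise. All literals of the producer are at most $l\approx r$, hence smaller than $L\theta$. Definition 4.3 gives the other conditions on the side premise, and Lemma 4.4 shows that $D'\theta$ is false.
- If $g=l$ and the rule comes from (Δ2) or (Δ4), we take $g'=r$, with BoolHoist if $r=\bot$ and LoobHoist if $r=\top$. The literal $L\theta$ is neither $g\approx\top$ nor $g\approx\bot$. Otherwise $g=s$, so Case 5 would exclude (Δ2), and Step 1 would exclude the rule $s\to\bot$ of (Δ4). Hence $L\theta$ is larger than both of these literals.

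In all three cases, we can arrange that $t\theta=g\succ g'=t'\theta$. Moreover, $g\sim g'$, and the literals of $D'\theta$ are false and smaller than $L\theta$. Replacing $g$ by $g'$ in $C\theta$ and adding $D'\theta$ is thus a ground inference of the required form.

*Step 3: The nonground inference.*

Follow the position of $g$ in $a$. There are two possibilities:

- It is a green position of $a$. Let $u$ be the subterm there. We use the plain rule.
- It lies strictly below a variable-headed green subterm $u$ of $a$. Then $u\theta=h\langle g\rangle$ is nonfunctional, where $h$ is a nonempty green context. We use the fluid rule with $z\theta=\lambda v.\,h\langle v\rangle\neq\lambda v.\,v$. Then $(z\,t)\theta=u\theta\ne(z\,t')\theta$.

If $u\theta$ is nonfunctional, then $u$ is not a variable. Otherwise (B1) and (B2) would give $l\in B(L,\theta)$, whereas $l$ is not harmless for $L\theta$ by Step 1. In the hoisting rules, $g\notin\{\top,\bot\}$ because $g$ is reducible. All side conditions therefore hold, and the inference is rooted in the ground inference of Step 2.

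It remains to check safety. The term $u\sigma$ is safe by (S1) and (S2). The term $t'\sigma$ is safe by (S3) for Sup and by (S4) for the other rules. In a fluid rule, $z\sigma\,(t\sigma)=u\sigma$, so $z\sigma$ and $t\sigma$ are safe by (B4). In a plain rule other than Sup, $t\sigma=u\sigma$ is safe.

By (S2), the rewritten literal has safe sides. So does $D'\sigma$, except in Sup and FluidSup, where its literals are inherited. ∎

**Lemma 4.6.** Every variable-irreducible closure of a clause in $\bigcup_iN_i$, or of the conclusion of Diff, is true.

*Proof.* Suppose that a clause in $\bigcup_iN_i$ has a counterexample. Choose one, $C[\![S]\!]\cdot\theta$, with $C\theta$ least and, subject to this, with $C[\![S]\!]$ minimal for $\sqsupset$.

The clause is not redundant with respect to any $N_i$. Condition 1 of Definition 3.4 would make $C\theta$ true, and condition 2 would contradict minimality. So the clause is never deleted and belongs to $N_\infty$.

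Take $\iota$ from Lemma 4.5. By (b), its conclusion is in no $N_i$. By fairness, it is then redundant with respect to some $N_i$. So $\mathit{concl}^\circ(\iota)\cdot\zeta$ follows from $R$ and from variable-irreducible closures smaller than $C\theta$, which are all true. This contradicts (a).

The Diff inference is rooted for every grounding substitution. The claim about its conclusion therefore follows from fairness and the first part. ∎

### 4.5. The Higher-Order Model

**Lemma 4.7.** Let $u,w:\tau\to\upsilon$ and $s,s':\tau$ be ground terms.

- (a) If $u\sim w$, then $u\,s\sim w\,s$.
- (b) If $u$ and $w$ are irreducible and distinct, then $u\,\mathsf{diff}(u,w)\not\sim w\,\mathsf{diff}(u,w)$.
- (c) If $s\sim s'$, then $u\,s\sim u\,s'$.

*Proof.* Let $\theta$ map the variables $y,z,x$ of Diff to $u,w,s$, and put $u'=y\theta^\downarrow$ and $w'=z\theta^\downarrow$. The conclusion of Diff is true under $\theta^\downarrow$ by Lemmas 4.2 and 4.6. Applying Lemma 4.2 to the terms $y\,x$ and $z\,x$, we obtain
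$$u'\,\mathsf{diff}(u',w')\sim w'\,\mathsf{diff}(u',w')\quad\Longrightarrow\quad u\,s\sim w\,s.\tag{$*$}$$

If $u\sim w$, then $u'\sim w'$, and (G2) gives the hypothesis of $(*)$. This proves (a). If $u$ and $w$ are irreducible, then $u'=u$ and $w'=w$. If (b) failed, $(*)$ for all $s$ and (G2) would give $u\sim w$, hence $u=w$.

For (c), let $t$ be a β-normal λ-term with ground types whose only possible free variable is $x:\tau$, not occurring in parameters. Write $t[s]$ for $t\{x\mapsto s\}$. We show $t[s]\sim t[s']$; taking the normal form of $u\,x$ for $t$ then gives (c). We use induction on $\tau$ and then on the size of $t$, where a symbol with its parameters has size 1.

- Let $t=\lambda v.\,t_0$. For each $d$, the term $t_0\{v\mapsto d\}$ is β-normal and has smaller size. Hence $t[s]\,d\sim t[s']\,d$, and (G2) applies.
- Let $t=\mathsf f\,t_1\cdots t_n$ for a symbol $\mathsf f$. Then $t_i[s]\sim t_i[s']$ for each $i$, and these terms stand at yellow positions.
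- Let $t=x\,t_1\cdots t_n$. Again $t_i[s]\sim t_i[s']$. The type of each $t_i$ is a proper part of $\tau$, so (c) is available for it. Starting from $s\sim s'$, we append one argument at a time, using (a) and (c). ∎

**Theorem 4.8.** Let $(N_i)_i$ be a fair derivation such that $N_0$ contains neither parameters nor constraints. If no $N_i$ contains an empty clause with satisfiable constraints, then $N_0$ has a model that is both term-generated and diff-aware.

*Proof.* Every ground instance $C\theta$ of a clause $C\in N_0$ is true in $R$. Indeed, $C\cdot\theta^\downarrow$ is a closure because $C$ has no constraints, and it is true by Lemmas 4.2 and 4.6. Since $C$ has no parameters, $C\theta$ rewrites to $C\theta^\downarrow$.

The relation $\sim$ need not respect parameters, so we adjust it. For ground $g$, define $g^*$ recursively by replacing each symbol $\mathsf f(\bar u)$ outside parameters with $\mathsf f(\bar u^*{\downarrow})$. This merely exchanges constants, so it commutes with application and βη-conversion. Let $g\simeq h$ mean $g^*\sim h^*$. This relation has four properties:

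1. It is compatible with application, by Lemma 4.7(a) and (c). It is compatible with parameters, because $\simeq$-related parameters are replaced by the same normal form.
2. It satisfies (G1).
3. If $u\not\simeq w$, then $u\,\mathsf{diff}(u,w)\not\simeq w\,\mathsf{diff}(u,w)$. This is Lemma 4.7(b) for $u^*{\downarrow}$ and $w^*{\downarrow}$, combined with Lemma 4.7(a).
4. It satisfies all ground instances of $N_0$. For a clause $C$ without parameters, $(C\theta)^*$ is again a ground instance of $C$.

We define a value $[g]$ for each ground term by recursion on its type. For a Boolean term, it is 1 if $g\simeq\top$ and 0 otherwise. For any other nonfunctional term, it is the $\simeq$-class of $g$. For a functional term, it is the function $[s]\mapsto[g\,s]$. By induction on types, properties 1–3 show that this is well defined and that $[g]=[h]$ if and only if $g\simeq h$.

The domains $\mathcal D_\tau=\{[g]\mid g:\tau\}$ are nonempty and pairwise distinct. Let each type constructor $\kappa$ map $\mathcal D_{\bar\tau}$ to $\mathcal D_{\kappa(\bar\tau)}$. Let each symbol $\mathsf f$, at domains $\mathcal D_{\bar\tau}$ and parameter values $[\bar u]$, denote $[\mathsf f\langle\bar\tau\rangle(\bar u)]$. By properties 1 and 2, this is well defined and gives the logical symbols their usual meaning.

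Fix a representing ground term for each element of each domain. A valuation $\xi$ then determines a grounding substitution $\theta_\xi$, variable by variable. Let $\lambda x.\,t$ denote $[(\lambda x.\,t)\theta_\xi]$ under $\xi$. Structural induction gives $\|t\|_\xi=[t\theta_\xi]$ for all $t$. If $e$ has the representative $g$, then
$$\|\lambda x.\,t\|_\xi(e)=[(\lambda x.\,t)\theta_\xi\;g]=[t\,\theta_{\xi[x\mapsto e]}]=\|t\|_{\xi[x\mapsto e]},$$
so the interpretation is proper. It is term-generated by construction, diff-aware by property 3, and a model of $N_0$ by property 4. ∎

The two completeness statements of [6], with the corrected criterion, follow at once.

**Corollary 4.9.** Let $(N_i)_i$ be a fair derivation such that $N_0$ contains neither parameters nor constraints. If $N_0$ has no term-generated model, or if it has no diff-aware model, then some $N_i$ contains an empty clause with satisfiable constraints.

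### 4.6. Trust and Simple Redundancy

The simplification rules of [6] are justified by a sufficient criterion that does not mention rewrite systems. Corollary 4.9 covers this criterion too.

A closure $C[\![S]\!]\cdot\theta$ *trusts* $D[\![T]\!]\cdot\rho$ if each variable $x$ of $D$ meets one of two conditions:

- (i) For every literal $L$ of $D$ in which $x$ is visible, there are a literal $K$ of $C$ and a substitution $\sigma$ such that $L\preceq K\sigma$ and $\sigma\rho=\theta$ on the variables of $C$.
- (ii) The variable $x$ occurs neither in $T$ nor in a parameter of $D$.

*Simple redundancy* is Definition 3.4 with $R$ omitted. It quantifies over all closures of the clause, or all rooted closures of $\mathit{concl}^\circ(\iota)$. In place of $\mathrm{irred}_R(N)$, it uses the closures of $N$ that the given closure trusts.

Here we need the last requirement on admissible orders, in the form for literals in which [6] applies it: if $L\preceq K$, then every variable visible in $L\hat\rho$ is visible in $K\hat\rho$.

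**Proposition 4.10.** Simply redundant clauses and inferences are redundant.

*Proof.* Let $R$ be any admissible system, and let a variable-irreducible closure $C\cdot\theta$ trust $D[\![T]\!]\cdot\rho$. Let $Y$ consist of the variables satisfying (ii). Then $T\rho^Y$ is true, and $D\rho\to_R^*D\rho^Y$ by Lemma 4.2.

We claim that $D\cdot\rho^Y$ is variable-irreducible. Let $x_p$ be visible in $L\hat\rho$ for a literal $L$ of $D$. If $x\in Y$, its new value is irreducible. Otherwise, $x$ is visible in $L$, and (i) provides $K$ and $\sigma$ such that $x_p$ is visible in $K\sigma\hat\rho$. By (B3), the yellow subterms of its value lie in $B(K,\theta)$. They are thus harmless for $K\theta$, and $K\theta\succeq L\rho\succeq L\rho^Y$.

So each trusted closure follows from $R$ and a variable-irreducible closure of the same clause that is no larger. This settles the entailment conditions. In the subsumption case, where $D\rho=C\theta$, either $D\rho^Y=C\theta$ and condition 2 of Definition 3.4 holds, or $D\rho^Y\prec C\theta$ and condition 1 holds. ∎

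## 5. Conclusion

We proved optimistic λ-superposition refutationally complete by working directly with the closures of a derivation. The proof needs no hierarchy of calculi, no transfer of saturation or selection functions, and no auxiliary termination order. The original statement had to be corrected in the redundancy test for ArgCong, and Proposition 3.6 shows that some correction is unavoidable.

The proof also locates the obstacles to two extensions suggested in [6]:

- The rule Diff is needed only to obtain Lemma 4.7(a) and (b). Removing it would require another source for these two facts.
- The fluid rules need full unification only in Step 3 of Lemma 4.5, where the equation $z\sigma\,(t\sigma)=u\sigma$ transfers safety through (B4). A version with partial unification would have to replace that step.
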